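\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{indentfirst}
\usepackage{array,booktabs,tabularx}
\usepackage{float}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\dd}{\,\mathrm d}
\newcommand{\divh}{\operatorname{div}_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{Large-data global solutions and sharp relaxation for the non-diffusive primitive equations with convective adjustment}
\author{Claude}
\date{Autonomous unpublished manuscript}
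\maketitle

\begin{abstract}
\noindent
We consider the viscous primitive equations with no thermal diffusion and with stably stratified data of arbitrary size. Such data can lose their stratification in finite time, and circulation models then restore it by convective adjustment. We show that the instantaneous form of this rule leads to a global theory. First, in three dimensions and with rotation, global weak solutions exist for every finite-energy velocity and every bounded, stably stratified temperature. They arise as strong limits of both standard adjustment schemes when the diffusivity vanishes. Second, the two-dimensional problem is globally well posed for Lipschitz velocities and temperatures of bounded variation. Its solutions are unique and stable even among three-dimensional weak solutions, and they agree with classical solutions as long as these remain stably stratified. Third, the adjustment preserves the distribution of temperature, and every weak solution converges to the increasing rearrangement of its initial temperature at the rate \((1+t)^{-1/4}\) in \(L^1\). This rate is optimal and requires neither smallness nor regularity.
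\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Primitive equations; convective adjustment; large data; global well-posedness; sharp decay.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
35Q86, 35Q35, 35A02, 35B40, 76D50.

\section{Introduction}

The primitive equations (PE) are the hydrostatic equations on which general circulation models are built. Their mathematical study goes back to Lions, Temam, and Wang \cite{LTW}. The known large-data theory uses some diffusion of temperature, although diffusion across isotherms is very weak in the ocean interior.

Luo and Wang \cite{LW} recently answered three questions for the two-dimensional PE without thermal diffusion near an affine stable profile. Small smooth perturbations exist globally, they select a rearrangement of the initial temperature, and they approach it at a sharp algebraic rate. We address the same three questions for stably stratified data of any size, in two and three dimensions.

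Let \(\Omega=\mathbb T^2\times(0,1)\), with horizontal variable \(x=(x_1,x_2)\) and arbitrary periods. We write \(u=(v,w)\) for the velocity, \(\theta\) for the total temperature, and \(f\in\mathbb R\) for the Coriolis parameter. A change of units makes the depth, the two viscosities, and the buoyancy coefficient equal to one. With \(v^\perp=(-v_2,v_1)\), the velocity satisfies
\begin{equation}\label{eq:v}
\left\{
\begin{aligned}
 &\partial_tv+u\cdot\nabla v-\Delta v+fv^\perp+\nabla_hp=0,\\
 &\partial_zp=\theta,\qquad \divh v+\partial_zw=0,\\
 &\partial_zv=0,\quad w=0\qquad\text{at }z=0,1.
\end{aligned}
\right.
\end{equation}

Pure transport of \(\theta\) does not preserve the stability condition \(\partial_z\theta\ge0\) for large data (Proposition~\ref{prop:active}). The convection that follows overturning is not hydrostatic. Circulation models replace it by \emph{convective adjustment}, an upward heat flux \(m\) that acts only to keep each column stable. In its instantaneous form, the temperature equation is
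\begin{equation}\label{eq:theta}
\left\{
\begin{aligned}
 &\partial_t\theta+u\cdot\nabla\theta+\partial_zm=0,\qquad m=0\ \text{ at }z=0,1,\\
 &\partial_z\theta\ge0,\qquad m\ge0,\qquad m\,\partial_z\theta=0.
\end{aligned}
\right.
\end{equation}
The flux is a Lagrange multiplier and involves no new parameter. It vanishes wherever the stratification is strict.

We call a field \emph{planar} if it is independent of \(x_2\). For planar fields with \(f=0\), \(v_2=0\), and \(m=0\), reflection across the walls gives the system of \cite{LW}. The channel corresponds to the invariant class in which \(v\) is even in \(z\) and the perturbation \(\theta-\gamma z\) is odd.

In practice \eqref{eq:theta} is implemented in one of two ways \cite{MS,Bryan,Marotzke}. Both involve a diffusivity \(\kappa>0\) and an adjustment time \(\tau>0\), and both take the form
\begin{equation}\label{eq:scheme}
 \partial_t\theta+u\cdot\nabla\theta+\partial_zm=\kappa\Delta\theta,
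 \qquad \partial_z\theta=0\ \text{ at }z=0,1.
\end{equation}
\begin{enumerate}
\item[(A)] \emph{Enhanced diffusion.} One sets \(m=\tau^{-1}\max\{-\partial_z\theta,0\}\).
\item[(B)] \emph{Complete mixing.} One sets \(m=0\) between the times \(j\tau\). At these times the unstable parts of each column are homogenized: \(\int_0^z\theta\) is replaced by its convex envelope in \(z\).
\end{enumerate}

With full viscosity and diffusivity, the three-dimensional PE are globally well posed by the theorem of Cao and Titi \cite{CT07}. Either horizontal or vertical diffusivity suffices \cite{CT12,CLT17,CLT20,WZ}, and a regularized eddy parametrization was treated by Korn and Titi \cite{KT}. Without diffusivity, Luo, Wang, and Du \cite{LWD} proved local well-posedness in two dimensions for strictly stratified \(H^s\) data, \(s\ge4\). The global result of \cite{LW} concerns small data in that class. For large data, even the construction of weak solutions is not routine, since the energy estimate gives no compactness for either factor of the flux \(w\theta\).

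For the non-hydrostatic Boussinesq equations (BE) in two dimensions, viscosity alone yields global regularity \cite{Chae,HL}. Large solutions approach hydrostatic balance in a weak sense \cite{DWZZ}, while the scalar gradient may grow without bound \cite{KPY}. Rates of convergence to a stratified profile were obtained for small smooth perturbations, for BE in \cite{JK} and for the Stokes--transport system in \cite{DGL,Park}.

The closest precedent for \eqref{eq:theta} is the work of Brenier \cite{Br84,Br09}. For a prescribed shear \(v=v(z)\), he showed that transport combined with monotone rearrangement, or constrained to the cone of monotone profiles, produces Kruzhkov's entropy solutions \cite{Kr} of a scalar conservation law. He discussed the link with convection in \cite{Br13}. Our treatment of \eqref{eq:theta} builds on this idea. Here, however, the velocity is coupled to the temperature, and \(w\) has no more horizontal regularity than \(\theta\). We are not aware of an earlier existence or uniqueness theorem for \eqref{eq:v}--\eqref{eq:theta}.

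Fix \(\gamma>0\), normalize the horizontal measure so that \(|\Omega|=1\), and denote horizontal and vertical averages by \(\langle\cdot\rangle_x\) and \(\langle\cdot\rangle_z\). The data are taken in
\begin{align*}
 H&:=\Bigl\{v\in L^2(\Omega;\mathbb R^2):\ \divh\langle v\rangle_z=0,\ \int_\Omega v=0\Bigr\},\\
 \cS&:=\bigl\{\theta\in L^\infty(\Omega):\ 0\le\theta\le\gamma,\ \partial_z\theta\ge0\bigr\}.
\end{align*}
Since \(\gamma\) is arbitrary and constants may be added to \(\theta\), this covers all bounded, stably stratified temperatures. Mixed layers, sharp interfaces, and fronts are allowed. Weak solutions are defined in Subsection~\ref{subsec:weak}.

\begin{theorem}[Global existence]\label{thm:1}
For every \(v_0\in H\) and \(\theta_0\in\cS\), the system \eqref{eq:v}--\eqref{eq:theta} has a global weak solution.

More precisely, let \((v_n,\theta_n)\) be weak solutions of \eqref{eq:v} and \eqref{eq:scheme} with these data, for scheme \textup{(A)} or \textup{(B)}, and let \(\kappa_n,\tau_n\to0\) at any relative rate. Then a subsequence converges to a global weak solution of \eqref{eq:v}--\eqref{eq:theta}, strongly in \(L^2((0,T)\times\Omega)\) for every \(T>0\).
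\end{theorem}

We say that a weak solution is \emph{regular} on \([0,T]\) if there is \(M<\infty\) such that
\begin{equation}\label{eq:regular}
 \|\nabla v(t)\|_\infty\le M,\qquad
 |\nabla_h\theta(t)|\bigl(B_r\times(0,1)\bigr)\le Mr
\end{equation}
for all \(t\in[0,T]\) and all horizontal discs \(B_r\) of radius \(r\). Here \(|\nabla_h\theta|\) is a measure. The second bound holds for Lipschitz temperatures, and it permits jumps across fronts.

\begin{theorem}[Uniqueness and planar well-posedness]\label{thm:2}
\leavevmode
\begin{enumerate}
\item[(i)] \emph{Stability.} Let \((v,\theta)\) be a weak solution that is regular on \([0,T]\). There exist \(C,\alpha>0\) such that every weak solution \((\widetilde v,\widetilde\theta)\) with
\(\delta:=\|\widetilde v_0-v_0\|_2+\|\widetilde\theta_0-\theta_0\|_1\le1\) satisfies
\begin{equation}\label{eq:stability}
 \sup_{t\le T}\bigl(\|\widetilde v-v\|_2^2+\|\widetilde\theta-\theta\|_1\bigr)
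 +\int_0^T\|\nabla(\widetilde v-v)\|_2^2\dd t\le C\delta^\alpha.
\end{equation}
\item[(ii)] \emph{Global well-posedness.} Let \(v_0\in H\cap W^{1,\infty}\) and \(\theta_0\in\cS\cap BV\) be planar. Then there is exactly one global weak solution with these data. It is planar, and for every \(T>0\) it is regular on \([0,T]\), with
\[
 v\in L^\infty(0,T;W^{1,\infty}),\qquad
 \theta\in L^\infty(0,T;BV)\cap\operatorname{Lip}([0,T];L^1).
\]
In particular, \eqref{eq:stability} holds, and both schemes converge to this solution without extraction of a subsequence.
\end{enumerate}
\end{theorem}

\begin{remark}
A classical solution of the unadjusted equations with values \(\theta(t)\in\cS\) is a regular solution with \(m=0\). By part \textup{(i)}, every weak solution with the same data coincides with it. Thus, in the symmetry class described above, the solutions of part \textup{(ii)} include the small solutions of \cite{LW} and continue the large solutions of \cite{LWD} beyond their lifespan.
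\end{remark}

To describe the long-time behavior, introduce for \(0<\eta<\gamma\) the height of the isotherm \(\eta\) and its initial mean,
\begin{equation}\label{eq:Psi}
 \Psi(t,x,\eta):=\bigl|\{z:\theta(t,x,z)\le\eta\}\bigr|,\qquad
 \Psi_*(\eta):=\langle\Psi(0,\cdot,\eta)\rangle_x.
\end{equation}
The generalized inverse \(\theta_*(z):=|\{\eta:\Psi_*(\eta)<z\}|\) is the increasing rearrangement of \(\theta_0\). The kinetic energy plus the available potential energy is
\[
 \mathcal E(t):=\frac12\|v(t)\|_2^2+\int_\Omega z\bigl(\theta_*-\theta(t)\bigr).
\]

\begin{theorem}[Terminal profile and sharp decay]\label{thm:3}
Let \((v,\theta)\) be any global weak solution with \(v_0\in H\) and \(\theta_0\in\cS\).
\begin{enumerate}
\item[(i)] \emph{Absence of mixing.} For every \(0<\eta<\gamma\), in the sense of distributions,
\begin{equation}\label{eq:isopycnal}
 \partial_t\Psi+\divh\int_0^\Psi v\dd z=0.
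\end{equation}
In particular, \(\theta(t)\) has the same distribution as \(\theta_0\) for all \(t\ge0\).
\item[(ii)] \emph{Relaxation.} There is \(C\), depending only on \(f\), \(\gamma\), the periods, and an upper bound for \(\|v_0\|_2\), such that, for all \(t\ge0\),
\begin{gather}
 \mathcal E(t)+\int_t^\infty\|\nabla v\|_2^2\dd s+m\bigl((t,\infty)\times\overline\Omega\bigr)
 \le C(1+t)^{-\frac12},\label{eq:decayE}\\
 \|v(t)\|_2+\|\theta(t)-\theta_*\|_1\le C(1+t)^{-\frac14}.\label{eq:decay}
\end{gather}
\item[(iii)] \emph{Optimality.} The exponents for \(\mathcal E\) and for the temperature cannot be increased in these uniform estimates. This remains true if the data are required to be smooth, planar, uniformly Lipschitz, and at rest, with \(\partial_z\theta_0\ge\gamma/2\).
\end{enumerate}
\end{theorem}

\begin{remark}
Equation \eqref{eq:isopycnal} is the unadjusted temperature equation in isopycnal coordinates. In those coordinates the adjustment only selects a continuation when an isotherm steepens into a shock. Also, rearrangement is a contraction in \(L^1\). Hence \eqref{eq:stability} and \eqref{eq:decay} show that the solutions of Theorem~\ref{thm:2}\textup{(ii)} depend continuously on the data, uniformly for \(t\in[0,\infty)\).
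\end{remark}

Table~\ref{tab:1} compares Theorem~\ref{thm:3} with the perturbative results. The exponent \(\frac14\) is the formal value at \(s=1\) of the exponent \(\frac s4\) in \cite{LW}. Monotonicity supplies this one vertical derivative for all time.

\begin{table}[H]
\centering
\caption{Relaxation without scalar diffusion.}\label{tab:1}
\small
\begin{tabularx}{\linewidth}{@{}
 >{\raggedright\arraybackslash}X
 >{\raggedright\arraybackslash}X
 >{\raggedright\arraybackslash}p{0.24\linewidth}@{}}
\toprule
\textbf{Model}&\textbf{Data}&\textbf{Scalar rate}\\
\midrule
PE with adjustment, 2D and 3D (this work)&any size, bounded and stably stratified&\((1+t)^{-1/4}\) in \(L^1\)\\
\midrule
PE, 2D \cite{LW}&small in \(H^s\), \(s\ge4\)&\((1+t)^{-s/4}\) in \(L^2\)\\
BE, 2D \cite{JK}&small in \(H^s\), \(s\ge5\)&\((1+t)^{-s/4}\) in \(L^2\)\\
Stokes--transport, 2D \cite{DGL}&small in \(H^6\cap H^2_0\)&\((1+t)^{-1}\) in \(L^2\)\\
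\bottomrule
\end{tabularx}
\end{table}

We do not prove uniqueness for general three-dimensional data, where \eqref{eq:regular} remains a hypothesis. We also make no assertion about the unadjusted equations after overturning.

The derivative loss in \(w\) is overcome by working in \(L^1\). A monotone column has total variation at most \(\gamma\), so the dangerous term obeys
\[
 \|w\,\partial_z\theta\|_1\le\gamma\|w\|_{L^1_xL^\infty_z}.
\]
No horizontal derivative of \(w\) appears. This bound extends the commutator lemma of DiPerna and Lions \cite{DL} to hydrostatic velocities of finite energy, and it gives a comparison principle for \eqref{eq:theta}.

The coupling is handled through the difference \(w-(-\partial_z^2)^{-1}\theta\), which solves a horizontal heat equation with sources controlled by the dissipation. This difference is an analogue of the effective viscous flux \cite{Hoff,Lions}, and related unknowns were used for the diffusive PE in \cite{CT12,CLT20}. Oscillations of \(w\) are therefore controlled by those of \(\theta\), and Gronwall's inequality excludes both. Perthame and Dalibard \cite{PD} propagated compactness in a similar spirit for the hyperbolic Keller--Segel model. For uniqueness, the failure of parabolic regularity in \(L^1\) costs only a logarithm, which is absorbed as in Yudovich's argument \cite{Yu}.

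For the decay we bound the potential energy by a power of the dissipation, as Park \cite{Park} did for small solutions. Instead of high Sobolev norms we use a cubic inequality for monotone profiles. It is a form of Rio's comparison between the Wasserstein and Zolotarev distances \cite{Rio}.

Section~\ref{sec:2} contains the weak formulation and the identity for \(w\). Section~\ref{sec:3} treats \eqref{eq:theta} with a given velocity. Theorems~\ref{thm:1}, \ref{thm:2}, and \ref{thm:3} are proved in Sections~\ref{sec:4}, \ref{sec:5}, and \ref{sec:6}.

\section{Preliminaries}\label{sec:2}
We record the standard estimates used below, define weak solutions, and derive the equation for the vertical velocity.

\subsection{Notation and elementary estimates}
We write \(\|\cdot\|_q\) for the norm of \(L^q(\Omega)\), \(\|\cdot\|_\cM\) for the total variation of a measure, and \(Q_T=(0,T)\times\Omega\). Set
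\[
 V:=H\cap H^1(\Omega),\qquad X:=L^1_xL^\infty_z,\qquad Y:=L^1_xL^2_z.
\]
Let \(G\) be the inverse of \(-\partial_z^2\) on \((0,1)\) with Dirichlet conditions, and let
\(\cI\phi:=\int_0^z(\phi-\langle\phi\rangle_z)\). Then \(G\partial_z=-\cI\) and \(\|G\phi\|_X\le\|\phi\|_1\).

To \(v\in V\) we always associate \(w=w[v]:=-\divh\cI v\) and \(u=(v,w)\). Poincar\'e's inequality and the one-dimensional Sobolev embedding give
\begin{equation}\label{eq:basic}
 \|u\|_{L^2_xH^1_z}\le C\|\nabla v\|_2,\qquad
 \|u\cdot\nabla v\|_Y\le C\|\nabla v\|_2^2,\qquad
 \|u\|_X\le C\|\nabla v\|_1.
\end{equation}

When the heat semigroup \(e^{t\Delta}\) is used, \(v\) and \(p\) are extended evenly, and \(w\) and \(\theta\) oddly, with period \(2\) in \(z\). Let
\(\mathbb P\phi:=\phi-\nabla_h\Delta_h^{-1}\divh\langle\phi\rangle_z\). For \(0<t\le T\),
\begin{equation}\label{eq:heat}
 \|\nabla e^{t\Delta}\mathbb P\phi\|_X\le Ct^{-\frac34}\|\phi\|_Y.
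\end{equation}
Indeed, the vertical heat semigroup maps \(L^2_z\) to \(L^\infty_z\) with norm at most \(Ct^{-1/4}\). The kernel of \(\nabla_h^3\Delta_h^{-1}e^{t\Delta_h}=-\int_t^\infty\nabla_h^3e^{s\Delta_h}\dd s\) has \(L^1\) norm at most \(Ct^{-1/2}\).

If \((\partial_t-\Delta)\phi=\operatorname{div}g\) on the torus and \(\phi(0)=0\), the parabolic Calder\'on--Zygmund theorem gives, for \(1<q<\infty\) and \(t\le T\),
\begin{equation}\label{eq:CZ}
 \|\nabla\phi\|_{L^q(Q_t)}\le\frac{Cq^2}{q-1}\|g\|_{L^q(Q_t)}.
\end{equation}

We also use the trace inequality of Meyers and Ziemer \cite{MZ}. If \(0\le\mu\in L^\infty(\mathbb T^2)\) and \(\int_{B_r}\mu\le Mr\) for every disc, then
\begin{equation}\label{eq:MZ}
 \int_{\mathbb T^2}|\phi|\,\mu\dd x\le CM\|\phi\|_{W^{1,1}(\mathbb T^2)},
\end{equation}
where \(C\) depends only on the periods.

\subsection{Weak formulation and approximate solutions}\label{subsec:weak}
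For smooth fields, the first line of \eqref{eq:theta} gives
\(\frac12\frac{\mathrm d}{\mathrm dt}\|\theta\|_2^2=\int_\Omega m\,\partial_z\theta\).
Both factors are nonnegative. The condition \(m\,\partial_z\theta=0\) therefore says exactly that \(\|\theta\|_2\) does not increase, and we impose it in this form.

\begin{definition}\label{def:adj}
Let \(v\in L^2(0,T;V)\) and \(\theta_0\in\cS\). A function \(\theta\in L^\infty(Q_T)\) is an \emph{adjusted temperature} for \((v,\theta_0)\) if
\[
 \theta(t)\in\cS,\qquad\|\theta(t)\|_2\le\|\theta_0\|_2\qquad\text{for almost every }t,
\]
and there is a finite measure \(m\ge0\) on \([0,T)\times\overline\Omega\) such that
\begin{equation}\label{eq:weaktheta}
 \iint\theta(\partial_t\varphi+u\cdot\nabla\varphi)+\int\partial_z\varphi\dd m+\int_\Omega\theta_0\varphi(0)=0
\end{equation}
for all \(\varphi\in C_c^\infty([0,T)\times\overline\Omega)\).
\end{definition}

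\begin{definition}\label{def:weak}
A pair \((v,\theta)\) is a \emph{weak solution} on \([0,T]\) if the following hold.
\begin{enumerate}
\item[(i)] The velocity belongs to \(C_w([0,T];H)\cap L^2(0,T;V)\), and
\[
 \iint\bigl(-v\cdot\partial_t\phi+\nabla v:\nabla\phi+(u\cdot\nabla v+fv^\perp)\cdot\phi-\theta\,w[\phi]\bigr)=\int_\Omega v_0\cdot\phi(0)
\]
for all \(\phi\in C_c^\infty([0,T)\times\overline\Omega)\) with \(\divh\langle\phi\rangle_z=0\).
\item[(ii)] For \(s=0\) and almost every \(s>0\), and for all \(t\in[s,T]\),
\begin{equation}\label{eq:energy}
 \frac12\|v(t)\|_2^2+\int_s^t\|\nabla v\|_2^2\le\frac12\|v(s)\|_2^2+\int_s^t\!\!\int_\Omega w\theta.
\end{equation}
\item[(iii)] The function \(\theta\) is an adjusted temperature for \((v,\theta_0)\).
\end{enumerate}
It is \emph{global} if this holds for every \(T\).
\end{definition}

Let \(p_\theta\) be the vertical primitive of \(\theta\) with zero vertical mean. Then (i) reads
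\begin{equation}\label{eq:mild}
 (\partial_t-\Delta)v=-\nabla_hp_\theta-\mathbb P(u\cdot\nabla v+fv^\perp).
\end{equation}

For the schemes, (iii) is replaced by the requirement that \(\theta\in L^2(0,T;H^1)\) solve \eqref{eq:scheme} weakly, with \(0\le\theta\le\gamma\). In scheme (B), denote the temperatures before and after the \(j\)th mixing by \(\theta^-\) and \(\theta^+\). The flux is then \(\sum_j\delta_{t=j\tau}\,m^j\), and the properties of the convex envelope give
\begin{equation}\label{eq:mix}
 m^j=\int_0^z(\theta^--\theta^+)\ge0,\quad m^j|_{z=0,1}=0,\quad
 \partial_z\theta^+\ge0,\quad m^j\partial_z\theta^+=0.
\end{equation}
Since \(u\theta\in L^2(Q_T)\), we have \(\partial_t\theta\in L^2_t(H^1)'\) away from the mixing times. The chain rule is therefore available for both schemes.

For fixed \(\kappa\) and \(\tau\), global weak solutions exist by the usual compactness and monotonicity methods \cite{JLL,LTW}. One applies the Galerkin method to \(v\) alone. For a given smooth \(v\), equation \eqref{eq:scheme} with the flux (A), or with \(m=0\), is a monotone parabolic problem that obeys the maximum principle. Both unknowns are compact by the Aubin--Lions lemma. Minty's argument identifies the flux, because the limit temperature satisfies its \(L^2\) balance. For (B), the construction is restarted after each mixing.

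Using \eqref{eq:energy}, and testing \eqref{eq:scheme} with \(\theta\) and with \(z\), we find for \(\kappa\le1\)
\begin{equation}\label{eq:uniform}
 \sup_{t\le T}\|v\|_2^2+\int_0^T\bigl(\|\nabla v\|_2^2+\kappa\|\nabla\theta\|_2^2\bigr)+m\bigl([0,T)\times\overline\Omega\bigr)\le C_T,
\end{equation}
where \(C_T\) does not depend on \(\kappa\) or \(\tau\).

\subsection{The diagnostic identity}
The following identity is used for both compactness and decay.

\begin{lemma}\label{lem:flux}
Let \((v,\theta)\) be a weak solution of either scheme, or of \eqref{eq:v}--\eqref{eq:theta}, in which case we set \(\kappa=0\). Then \(F:=w-G\theta\) satisfies
\begin{equation}\label{eq:flux}
 (\partial_t-\Delta_h)F=\divh g_1+g_0,\qquad F(0)=-\divh\cI v_0-G\theta_0,
\end{equation}
where
\begin{align*}
 g_1&=-\partial_zv+\cI(u\cdot\nabla v+fv^\perp)+G(v\theta-\kappa\nabla_h\theta),\\
 g_0&=-\cI(w\theta+m-\kappa\partial_z\theta).
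\end{align*}
\end{lemma}

\begin{proof}
Apply \(-\divh\cI\) to the momentum equation. This amounts to testing with \(\cI^*\nabla_h\varphi\), which is admissible because its vertical mean is zero. Since \(\cI p=-G\theta\) and \(\cI\partial_z^2v=\partial_zv\), the result is
\[
 \partial_tw-\Delta_h(w-G\theta)=\divh\bigl(-\partial_zv+\cI(u\cdot\nabla v+fv^\perp)\bigr).
\]
Subtract \(G\) applied to the temperature equation, and use \(G\partial_z=-\cI\).
\end{proof}

\section{Adjusted transport by a given velocity}\label{sec:3}
In this section \(v\in L^2(0,T;V)\) is prescribed. We regularize adjusted temperatures, compare them, and then construct them.

\subsection{Regularization and comparison}
Let \(\theta\) be an adjusted temperature. Extend it by \(0\) for \(z<0\) and by \(\gamma\) for \(z>1\), so that it remains monotone. Extend \(m\) by zero, \(v\) evenly, and \(w\) oddly. For \(t<0\), set \(\theta=\theta_0\), \(u=0\), and \(m=0\). Since \(w\) vanishes on the walls, \eqref{eq:weaktheta} becomes
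\begin{equation}\label{eq:extended}
 \partial_t\theta+\operatorname{div}(u\theta)+\partial_zm=0
 \qquad\text{on }(-\infty,T)\times\mathbb T^2\times\mathbb R.
\end{equation}

\begin{lemma}\label{lem:reg}
There are space-time mollifications \(\theta_\eps,m_\eps\) of these extensions such that \(\theta_\eps(t)\in\cS\), \(m_\eps\ge0\), and
\begin{equation}\label{eq:reg}
 \partial_t\theta_\eps+u\cdot\nabla\theta_\eps+\partial_zm_\eps=r_\eps
 \qquad\text{on }(-1,T)\times\Omega,
\end{equation}
with
\begin{equation}\label{eq:defect}
 d_\eps:=\int_{-1}^T\Bigl(\|r_\eps\|_1+\int_{\partial\Omega}m_\eps+\int_\Omega m_\eps\,\partial_z\theta_\eps\Bigr)\dd t\longrightarrow0.
\end{equation}
Moreover, \(\theta_\eps\to\theta\) in \(C([-1,T];L^2)\). In particular, \(\theta\) is continuous in time with values in \(L^2\), and \(\theta(0)=\theta_0\).
\end{lemma}

\begin{proof}
First convolve in \(\xi=(x,z)\) with a standard mollifier \(\rho_\eps\). Since \(\operatorname{div}u=0\), the commutator is
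\[
 r(\xi)=\int\bigl(\theta(\xi')-\theta(\xi)\bigr)\bigl(u(\xi)-u(\xi')\bigr)\cdot\nabla\rho_\eps(\xi-\xi')\dd\xi'.
\]
Write the increment of \(w\) as
\[
 \bigl(w(x,z)-w(x',z)\bigr)+\bigl(w(x',z)-w(x',z')\bigr).
\]
The second part, like the increment of \(v\), is controlled by \(\nabla v\in L^2\). The first part does not depend on \(z'\). After an integration by parts in \(z'\), its contribution is
\[
 \iint\bigl(w(x,z)-w(x',z)\bigr)\rho_\eps(x-x',z-z')\,\partial_z\theta(x',\mathrm dz')\dd x'.
\]
The measure \(\partial_z\theta(x',\cdot)\) is nonnegative and has mass \(\gamma\). Hence
\[
 \|r\|_1\le C\|\nabla v\|_2\sup_{|h|\le\eps}\|\theta(\cdot+h)-\theta\|_2
 +\gamma\sup_{|h'|\le\eps}\|w(\cdot+h',\cdot)-w\|_X,
\]
where \(h\in\mathbb R^3\) and \(h'\in\mathbb R^2\). Translations are continuous in \(L^2_xH^1_z\subset X\). By \eqref{eq:basic} and dominated convergence, \(r\to0\) in \(L^1((-1,T)\times\Omega)\).

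Next mollify in time, using only past values. For fixed \(\eps\), the additional commutator tends to zero in \(L^1\) with the time scale. Choosing this scale small enough gives \eqref{eq:reg} with \(r_\eps\to0\) in \(L^1\).

To estimate \(m_\eps\) at \(z=0\), integrate the mollification of \eqref{eq:extended} over \((-1,T)\times\mathbb T^2\times(-\eps,0)\). We have \(m_\eps=0\) at \(z=-\eps\), and \(|w|\le C\eps^{1/2}\|\partial_zw\|_{L^2_z}\) for \(|z|\le2\eps\). Thus \(\iint m_\eps|_{z=0}=O(\eps^{1/2})\). The upper wall is treated in the same way.

Multiplying \eqref{eq:reg} by \(\theta_\eps\), we now obtain
\[
 \int_{-1}^T\!\!\int_\Omega m_\eps\,\partial_z\theta_\eps
 =\frac12\|\theta_\eps(T)\|_2^2-\frac12\|\theta_\eps(-1)\|_2^2+o(1).
\]
Here \(\theta_\eps(-1)\to\theta_0\) in \(L^2\). Jensen's inequality and Definition~\ref{def:adj} give \(\|\theta_\eps(T)\|_2\le\|\theta_0\|_2+o(1)\). This proves \eqref{eq:defect}.

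Finally, consider two such regularizations \((\theta^i,m^i)\), \(i=1,2\), with velocities \(u^i\) and defects \(d^i\). The sign conditions imply
\[
 (m^1-m^2)\,\partial_z(\theta^1-\theta^2)\le m^1\partial_z\theta^1+m^2\partial_z\theta^2.
\]
Let \(\beta\in C^2\) be convex, with \(|\beta'|\le1\) on \([-\gamma,\gamma]\). Multiply the difference of the two equations by \(\beta'(\theta^1-\theta^2)\). For \(-1\le s\le t\le T\), this yields
\begin{equation}\label{eq:beta}
 \Bigl[\int_\Omega\beta(\theta^1-\theta^2)\Bigr]_s^t
 \le\int_s^t\|(u^1-u^2)\cdot\nabla\theta^2\|_1+C_\beta(d^1+d^2).
\end{equation}
Take two regularizations of the same \(\theta\), a quadratic \(\beta\), and \(s=-1\). It follows that \(\theta_\eps\) is Cauchy in \(C([-1,T];L^2)\).
\end{proof}

Testing \eqref{eq:weaktheta} with \(z\) and using the continuity of \(\theta\), we see that \(m\) charges no time slice and that
\begin{equation}\label{eq:mass}
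 m\bigl((s,t)\times\overline\Omega\bigr)=\int_\Omega z\bigl(\theta(t)-\theta(s)\bigr)-\int_s^t\!\!\int_\Omega w\theta.
\end{equation}

\begin{lemma}\label{lem:comp}
Let \(\widetilde\theta\) and \(\theta\) be adjusted temperatures with velocities \(\widetilde v\) and \(v\). For \(0\le s\le t\le T\),
\begin{equation}\label{eq:comp}
\begin{aligned}
 \|\widetilde\theta(t)-\theta(t)\|_1\le{}&\|\widetilde\theta(s)-\theta(s)\|_1
 +\gamma\int_s^t\|\widetilde w-w\|_X\\
 &+\liminf_{\eps\to0}\int_s^t\|(\widetilde v-v)\cdot\nabla_h\theta_\eps\|_1.
\end{aligned}
\end{equation}
In particular, there is at most one adjusted temperature for given \((v,\theta_0)\).
\end{lemma}

\begin{proof}
In \eqref{eq:beta}, use \(\int_0^1|\partial_z\theta_\eps|\dd z\le\gamma\) for the vertical component. Let \(\eps\to0\), and then let \(\beta\) converge uniformly to the absolute value.
\end{proof}

\subsection{Existence and variation bounds}
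Definition~\ref{def:adj} is stable under weak limits of the temperature when the velocity converges strongly. This gives the following result.

\begin{lemma}\label{lem:exist}
For every \(v\in L^2(0,T;V)\) and \(\theta_0\in\cS\), there is an adjusted temperature \(\theta\). Suppose in addition that \(v\) and \(\theta_0\) are planar, \(\nabla v\in L^\infty(Q_T)\), \(\int_0^T\|\partial_1^2v_1\|_\cM<\infty\), and \(\theta_0\in BV\). Then \(\theta\) is planar and \(\|\partial_1\theta(t)\|_\cM\le b(t)\), where
\begin{equation}\label{eq:b}
 b(t)=\|\partial_1\theta_0\|_\cM+\int_0^t\bigl(\|\partial_1v_1\|_\infty\,b+\gamma\|\partial_1^2v_1\|_\cM\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that \(\nabla u\in L^1_tL^\infty\) and \(\theta_0\in\cS\cap H^1\). Solve \eqref{eq:scheme} with the flux (A). Then \(0\le\theta\le\gamma\), and
\[
 \|\theta(t)\|_2^2+\frac2\tau\int_0^t\|\min\{\partial_z\theta,0\}\|_2^2\le\|\theta_0\|_2^2.
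\]
Testing with \(z\) bounds the mass of \(m\) uniformly. In a Galerkin approximation by Neumann eigenfunctions we may also test with \(-\Delta\theta\). The flux then contributes the nonnegative dissipation \(\tau^{-1}\int_{\{\partial_z\theta<0\}}|\nabla\partial_z\theta|^2\), so
\[
 \|\nabla\theta(t)\|_2\le\|\nabla\theta_0\|_2\exp\int_0^t\|\nabla u\|_\infty.
\]
Let \(\kappa,\tau\to0\). Equation \eqref{eq:weaktheta} is linear in \((\theta,m)\), and the other conditions in Definition~\ref{def:adj} are convex. Any weak limit is therefore an adjusted temperature, and it belongs to \(L^\infty_tH^1\).

In general, mollify the extensions of \(u\) and \(\theta_0\) in space. These approximations converge strongly in \(L^2\), and the masses of the fluxes are bounded by \eqref{eq:mass}. A weak limit is again an adjusted temperature.

In the planar case, \(\theta\) is planar by uniqueness. Mollification does not increase the norms in \eqref{eq:b}. By lower semicontinuity, it suffices to prove the bound for the approximations, which lie in \(L^\infty_tH^1\). Apply \eqref{eq:comp} to such a solution and its translate by \(h\) in \(x_1\). Then
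\[
 \|\widetilde v_1-v_1\|_\infty\le|h|\,\|\partial_1v_1\|_\infty,\qquad
 \|\widetilde w-w\|_X\le|h|\,\|\partial_1^2v_1\|_\cM.
\]
Divide by \(|h|\), let \(h\to0\), and use Gronwall's inequality.
\end{proof}

\section{Global existence}\label{sec:4}
We compare the approximate temperatures with the adjusted temperature of the limit velocity. Lemma~\ref{lem:flux} closes the resulting estimate.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{eq:uniform}, \(u_n\otimes v_n\) is bounded in \(L^2_tL^1\), so \(\partial_tv_n\) is bounded in \(L^2_t(H^3)'\). After extraction of a subsequence, for every \(T\),
\begin{gather*}
 v_n\to v\ \text{ in }L^2(Q_T)\cap C_w([0,T];H),\qquad
 v_n\rightharpoonup v\ \text{ in }L^2(0,T;V),\\
 \theta_n\overset*\rightharpoonup\overline\theta\ \text{ in }L^\infty(Q_T).
\end{gather*}
We may also assume that \(v_n(t)\to v(t)\) in \(L^2\) for almost every \(t\). Let \(\theta\) be the adjusted temperature for \((v,\theta_0)\) given by Lemma~\ref{lem:exist}. We show that \(\theta_n\to\theta\) strongly.

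We begin with the compactness of \(F_n=w_n-G\theta_n\). By \eqref{eq:basic} and \eqref{eq:uniform}, the sources \(g_0,g_1\) in \eqref{eq:flux} are bounded as measures on \([0,T)\times\overline\Omega\). The horizontal heat kernel and its gradient belong to \(L^1((0,T)\times\mathbb T^2)\). Duhamel's formula therefore shows that \(F_n\) is equicontinuous in \(L^1(Q_T)\) under translations in \((t,x)\).

The sequence \(F_n\) is also bounded in \(L^2_{t,x}H^1_z\), so it is precompact in \(L^1(Q_T)\). The inequality \(\|\phi\|_{L^\infty_z}\le\lambda\|\phi\|_{H^1_z}+C_\lambda\|\phi\|_{L^1_z}\), valid for all \(\lambda>0\), upgrades this to \(L^1(0,T;X)\). Its weak limit is \(w-G\overline\theta\). Consequently,
\begin{equation}\label{eq:wn}
 \int_0^t\|w_n-w\|_X\le\int_0^t\|\theta_n-\overline\theta\|_1+o(1).
\end{equation}

We next prove that, for every \(t\),
\begin{equation}\label{eq:claim}
 \limsup_{n\to\infty}\|\theta_n(t)-\theta(t)\|_1\le\gamma\limsup_{n\to\infty}\int_0^t\|w_n-w\|_X.
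\end{equation}
Fix \(\beta\) as in \eqref{eq:beta}, with \(\beta(0)=0\), and regularize \(\theta\) by Lemma~\ref{lem:reg}.

For scheme (A), set \(a=\theta_n-\theta_\eps\). The chain rule gives
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\int_\Omega\beta(a)\le{}&
 \|(u_n-u)\cdot\nabla\theta_\eps\|_1+\|r_\eps\|_1+\int_{\partial\Omega}m_\eps\\
 &+\int_\Omega\beta''(a)\bigl[(m_n-m_\eps)\partial_za-\kappa_n\nabla\theta_n\cdot\nabla a\bigr].
\end{align*}
Since \(m_n\partial_z\theta_n=-\tau_nm_n^2\) and \(-\partial_z\theta_n\le\tau_nm_n\), the bracket is at most
\[
 m_\eps\,\partial_z\theta_\eps+\frac{\tau_n}4m_\eps^2+\frac{\kappa_n}4|\nabla\theta_\eps|^2.
\]
Thus, as \(n\to\infty\) with \(\eps\) and \(\beta\) fixed,
\begin{equation}\label{eq:betan}
 \Bigl[\int_\Omega\beta(\theta_n-\theta_\eps)\Bigr]_0^t
 \le\int_0^t\|(u_n-u)\cdot\nabla\theta_\eps\|_1+C_\beta d_\eps+o(1).
\end{equation}

For scheme (B), we postpone the action of \(m_\eps\) to the mixing times. On \([(j-1)\tau_n,j\tau_n)\), set
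\[
 \mu(t):=\int_{(j-1)\tau_n}^tm_\eps\dd s,\qquad a:=\theta_n-\theta_\eps-\partial_z\mu.
\]
The correction \(\partial_z\mu\) is \(O(\tau_n)\) in \(C^1(\overline\Omega)\) for fixed \(\eps\). Between mixing times, the preceding calculation applies without the flux terms, up to an error \(O(\tau_n)\|u_n\|_1\).

At \(t=j\tau_n\), the function \(a\) jumps by \(-\partial_z(m^j-\mu^j)\) to the value \(a^+=\theta_n^+-\theta_\eps\), where \(\mu^j\) is the left limit of \(\mu\). By convexity, an integration by parts, and \eqref{eq:mix}, the jump of \(\int\beta(a)\) is at most
\[
 -\int_\Omega\beta'(a^+)\,\partial_z(m^j-\mu^j)
 \le\int_{\partial\Omega}\mu^j+C_\beta\int_\Omega\mu^j\,\partial_z\theta_\eps(j\tau_n).
\]
Here we used that, in each column, the measure \(\partial_z\beta'(a^+)\) equals \(\partial_za^+\) times a function with values in \([0,C_\beta]\). The sum over \(j\) is at most \(C_\beta d_\eps+o(1)\). Hence \eqref{eq:betan} holds for (B) as well.

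In \eqref{eq:betan}, the horizontal contribution tends to zero because \(v_n\to v\) strongly. The vertical contribution is at most \(\gamma\int_0^t\|w_n-w\|_X\). Letting \(n\to\infty\), then \(\eps\to0\), and then \(\beta\to|\cdot|\) proves \eqref{eq:claim}.

Set \(D(t):=\limsup_n\int_0^t\|\theta_n-\theta\|_1\). Weak lower semicontinuity gives \(\int_0^t\|\overline\theta-\theta\|_1\le D(t)\). By \eqref{eq:wn}, the right-hand side of \eqref{eq:claim} is therefore at most \(2\gamma D(t)\). Fatou's lemma yields
\[
 D(t)\le2\gamma\int_0^tD(s)\dd s,
\]
so \(D=0\). Thus \(\theta_n\to\theta\) in \(L^1(Q_T)\), and in \(L^2(Q_T)\) by boundedness.

The products \(u_n\otimes v_n\) and \(w_n\theta_n\) now converge weakly to \(u\otimes v\) and \(w\theta\). Conditions (i) and (ii) of Definition~\ref{def:weak} pass to the limit, and (iii) holds by the choice of \(\theta\).
\end{proof}

\section{Uniqueness and planar regularity}\label{sec:5}
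We first prove the stability estimate. We then construct a regular planar solution on an arbitrary time interval.

\subsection{Stability of regular solutions}

\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(i)}]
Write \(v'=\widetilde v-v\), \(u'=\widetilde u-u\), and \(\theta'=\widetilde\theta-\theta\). Set
\[
 D(t):=\int_0^t\|\theta'\|_1,\qquad
 Z(t):=\int_0^t\|\nabla v'\|_X,\qquad
 \Phi(s):=s\log(e+s^{-1}).
\]
Constants may depend on \(M\) and \(T\).

By \eqref{eq:regular}, \(u\) and \(\nabla v\) are bounded and \(\partial_tv\in L^2(0,T;V')\). Each of the two velocities is therefore an admissible test function for the other, after mollification in time. The usual weak--strong argument with \eqref{eq:energy} gives
\[
 \frac12\|v'(t)\|_2^2+\int_0^t\|\nabla v'\|_2^2
 \le\frac12\delta^2+\int_0^t\!\!\int_\Omega\bigl(w'\theta'-(u'\cdot\nabla v)\cdot v'\bigr).
\]
Since \(\|\theta'\|_2^2\le\gamma\|\theta'\|_1\), \eqref{eq:basic} and Gronwall's inequality imply
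\begin{equation}\label{eq:L2diff}
 \|v'(t)\|_2^2+\int_0^t\|\nabla v'\|_2^2\le C\bigl(\delta+D(t)\bigr).
\end{equation}
This controls the terms that are quadratic in \(v'\). The linear terms require an \(L^1\) estimate.

Split \(v'=v^\sharp+v^\flat\), where
\((\partial_t-\Delta)v^\sharp=-\nabla_hp_{\theta'}\) and \(v^\sharp(0)=0\).
The function \(v^\sharp\) has zero vertical mean, and \(\partial_zv^\sharp\) vanishes on the walls. Hence \(\|\nabla v^\sharp\|_X\le C\|\nabla\partial_zv^\sharp\|_1\). Apply \eqref{eq:CZ} to
\((\partial_t-\Delta)\partial_zv^\sharp=-\nabla_h\theta'\). For \(1<q\le2\),
\[
 \int_0^t\|\nabla v^\sharp\|_X\le\frac C{q-1}\|\theta'\|_{L^q(Q_t)}\le\frac C{q-1}D(t)^{\frac1q}.
\]
The choice \(1-\frac1q=\bigl(2\log(e+D(t)^{-1})\bigr)^{-1}\) bounds this by \(C\Phi(D(t))\).

By \eqref{eq:mild}, the remainder satisfies \((\partial_t-\Delta)v^\flat=-\mathbb PR\) and \(v^\flat(0)=v'(0)\), where
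\[
 R=u\cdot\nabla v'+u'\cdot\nabla v+f(v')^\perp+u'\cdot\nabla v'.
\]
Estimate \eqref{eq:basic} shows that \(R\in L^1(0,T;Y)\), so \(Z\) is finite by \eqref{eq:heat}. It also gives
\(\|R\|_Y\le C\|\nabla v'\|_X+C\|\nabla v'\|_2^2\).
Combining \eqref{eq:heat} with \eqref{eq:L2diff} and integrating in time, we obtain
\[
 Z(t)\le C\bigl(\delta+\Phi(D(t))\bigr)+C\int_0^t(t-s)^{-\frac34}Z(s)\dd s.
\]
The first term is nondecreasing. The singular Gronwall inequality therefore gives \(Z\le C(\delta+\Phi(D))\).

We now use \eqref{eq:comp}. The densities \(\mu=\int_0^1|\nabla_h\theta_\eps|\dd z\) inherit the second bound in \eqref{eq:regular}. Apply \eqref{eq:MZ} to \(\phi(x)=\|v'(x,\cdot)\|_{L^\infty_z}\), whose \(W^{1,1}\) norm is at most \(C\|\nabla v'\|_X\). This gives \(\|v'\cdot\nabla_h\theta_\eps\|_1\le C\|\nabla v'\|_X\), uniformly in \(\eps\). Hence
\[
 \frac{\mathrm dD}{\mathrm dt}=\|\theta'(t)\|_1\le\delta+CZ(t)\le C\Phi\bigl(\delta+D(t)\bigr).
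\]
By Osgood's lemma, \(\delta+D(T)\le C\delta^{2\alpha}\) for some \(\alpha>0\), including the case \(\delta=0\). The last display and \eqref{eq:L2diff} then give \eqref{eq:stability}.
\end{proof}

\subsection{Global planar solutions}
In this subsection all fields are planar. The next lemma shows that the Lipschitz norm of the velocity depends only logarithmically on the variation of the temperature.

\begin{lemma}\label{lem:planar}
Let \(v_0\in H\cap W^{1,\infty}\), and let \(B\ge e\) be continuous and nondecreasing on \([0,T]\). Suppose that \(|\theta|\le\gamma\) and that, for \(0\le s\le t\le T\),
\begin{equation}\label{eq:class}
 \|\partial_1\theta(t)\|_\cM\le B(t),\qquad
 \|\theta(t)-\theta(s)\|_1\le B(t)^2(t-s).
\end{equation}
Then \eqref{eq:mild} has a planar solution with datum \(v_0\) such that
\begin{equation}\label{eq:planar}
 \|\nabla v(t)\|_\infty\le C\log B(t),\qquad
 \int_0^t\|\partial_1^2v_1\|_\cM\le C+C\int_0^tB\log B.
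\end{equation}
The constant depends on \(T,f,\gamma,\|\nabla v_0\|_\infty\), and the periods, but not on \(B\).
\end{lemma}

\begin{proof}
Mollify the periodic extensions of \(v_0\) and \(\theta\) in space, which preserves the hypotheses. The two-dimensional equation then has a global solution that is smooth in space \cite{PTW}. It suffices to prove \eqref{eq:planar} for this solution, since the bounds pass to the limit by compactness and lower semicontinuity.

We first derive estimates that do not involve \(B\). The energy is bounded, and \(\langle v_1\rangle_z=0\). With \(\omega=\partial_zv_1\),
\[
 (\partial_t+u\cdot\nabla-\Delta)\omega=-\partial_1\theta+f\partial_zv_2,\qquad
 (\partial_t+u\cdot\nabla-\Delta)v_2=-fv_1.
\]
Since \(\|v_1\|_q\le\|\omega\|_q\), the \(L^q\) energy estimates with \(q=2\) and \(q=16\) give
\begin{equation}\label{eq:Lq}
 \sup_{t\le T}\bigl(\|\omega\|_{16}+\|v\|_{16}\bigr)+\int_0^T\bigl(\|\nabla\omega\|_2^2+\|\nabla v\|_2^2\bigr)\le C.
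\end{equation}
Set \(N=v_1\partial_1v_1+w\omega-fv_2\) and
\(P(t)=\int_0^t\partial_1^2e^{\sigma\Delta}p_\theta(t-\sigma)\dd\sigma\). Then
\begin{equation}\label{eq:dxv}
 \partial_1v_1(t)=e^{t\Delta}\partial_1v_{0,1}-P(t)-\int_0^t\partial_1e^{(t-s)\Delta}\bigl(N-\langle N\rangle_z\bigr)\dd s.
\end{equation}
In two variables,
\(\|\nabla e^{t\Delta}\phi\|_r\le Ct^{-\frac12-\frac1q+\frac1r}\|\phi\|_q\) for \(q\le r\).
By \eqref{eq:Lq}, \(\|N\|_8\le C(1+\|\partial_1v_1\|_{16})\). By \eqref{eq:CZ}, \(P\) is bounded in \(L^{16}(Q_T)\). Thus \eqref{eq:dxv} is a linear Volterra inequality for \(\|\partial_1v_1\|_{16}\), with the integrable kernel \(t^{-9/16}\). It bounds \(\partial_1v_1\), and hence \(u\), in \(L^{16}(Q_T)\).

It follows that \(N\) and \(u\omega\) are bounded in \(L^8(Q_T)\). Since \(t^{-5/8}\in L^{8/7}(0,T)\), the equation for \(\omega\) and \eqref{eq:dxv} give
\begin{equation}\label{eq:Linf}
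 \|\omega(t)\|_\infty+\|v_1(t)\|_\infty\le C,\qquad
 \|\partial_1v_1(t)\|_\infty\le C+\|P(t)\|_\infty.
\end{equation}
Duhamel's formula and H\"older's inequality also give
\[
 \|\nabla v_2(t)\|_\infty^{16}\le C+C\int_0^t\|u\|_{16}^{16}\|\nabla v_2\|_\infty^{16},
\]
so \(\|\nabla v_2\|_\infty\le C\).

We next estimate \(P\). Freezing \(p_\theta\) at time \(t\) and writing \(\partial_1^2=\Delta-\partial_z^2\), we have
\begin{align*}
 P(t)={}&(e^{t\Delta}-1)p_\theta(t)-\int_0^t\partial_ze^{\sigma\Delta}\theta(t)\dd\sigma\\
 &+\int_0^t\partial_1^2e^{\sigma\Delta}\bigl(p_\theta(t-\sigma)-p_\theta(t)\bigr)\dd\sigma.
\end{align*}
Abbreviate \(B=B(t)\). The first line is bounded in \(L^\infty\) by \(C\), and its \(x_1\) derivative is bounded in \(L^1\) by \(CB\). By \eqref{eq:class}, the difference in the second line has \(X\) norm at most \(CB^2\sigma\). The last integrand is therefore bounded in \(L^\infty\) by \(C\min\{\sigma^{-1},B^2\sigma^{-1/2}\}\). Its \(x_1\) derivative is bounded in \(L^1\) by \(C\min\{B\sigma^{-1},B^2\sigma^{-1/2}\}\). Splitting the integral at \(\sigma=B^{-4}\) yields
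\[
 \|P(t)\|_\infty\le C\log B,\qquad\|\partial_1P(t)\|_1\le CB\log B.
\]
With \eqref{eq:Linf}, this proves the first estimate in \eqref{eq:planar}.

Finally,
\[
 \partial_1N=v_1\partial_1^2v_1+\omega\,\partial_1w+\bigl((\partial_1v_1)^2+w\,\partial_1\omega-f\partial_1v_2\bigr).
\]
The first two terms have \(L^1\) norm at most \(C\|\partial_1^2v_1\|_1\), by \eqref{eq:Linf}. The bracket is bounded in \(L^1(Q_T)\), by \eqref{eq:Lq}. Differentiating \eqref{eq:dxv}, we find that \(W(t)=\int_0^t\|\partial_1^2v_1\|_1\) satisfies
\[
 W(t)\le C+C\int_0^tB\log B+C\int_0^t(t-s)^{-\frac12}W(s)\dd s.
\]
The singular Gronwall inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(ii)}]
Fix \(T\). For \(L\ge e\), let \(B\) solve
\[
 B(t)=L+L\int_0^tB\log B,
\]
which has a global solution. Let \(\mathcal K\) be the set of planar \(\theta\in C([0,T];L^1)\) with values in \(\cS\) that satisfy \(\theta(0)=\theta_0\) and \eqref{eq:class}. This set is convex, and nonempty for large \(L\). It is compact by the Arzel\`a--Ascoli theorem, because \(\|\partial_z\theta\|_\cM\le\gamma\) on \(\cS\).

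For \(\theta\in\mathcal K\), let \(v\) be given by Lemma~\ref{lem:planar}. The proof of \eqref{eq:L2diff} uses only the momentum equation. It shows that \(v\) is unique and depends continuously on \(\theta\), with values in \(L^2(0,T;V)\). Let \(\widehat\theta\) be the adjusted temperature for \((v,\theta_0)\). We claim that \(\widehat\theta\in\mathcal K\) if \(L\) is large.

By \eqref{eq:planar}, the function \(b\) in \eqref{eq:b} satisfies
\[
 b(t)\le C+C\int_0^t(b+B)\log B,
\]
with \(C\) independent of \(L\). For \(L\ge2C\), it follows that \(b-B\le C\int_0^t(b-B)\log B\). Hence \(b\le B\), which is the first bound in \eqref{eq:class}.

For the second bound, observe that the time-independent function \(\widehat\theta(s)\) is an adjusted temperature for the zero velocity. Comparing it with \(\widehat\theta\) by \eqref{eq:comp}, we get
\begin{align*}
 \|\widehat\theta(t)-\widehat\theta(s)\|_1
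 &\le\int_s^t\bigl(\gamma\|w\|_X+B(s)\|v\|_\infty\bigr)\\
 &\le C(t-s)B(t)\log B(t)\le(t-s)B(t)^2
\end{align*}
for large \(L\). This proves the claim.

The map \(\theta\mapsto\widehat\theta\) is continuous. Indeed, if \(\theta_k\to\theta\) in \(\mathcal K\), the velocities \(u_k\) converge in \(L^2(Q_T)\). Every limit point of \(\widehat\theta_k\) in \(\mathcal K\) is then an adjusted temperature for \((v,\theta_0)\), and equals \(\widehat\theta\) by Lemma~\ref{lem:comp}.

Schauder's theorem provides a fixed point. Its velocity is Lipschitz in space and satisfies the energy equality, so we obtain a weak solution on \([0,T]\). For a planar function,
\[
 |\nabla_h\theta|\bigl(B_r\times(0,1)\bigr)\le Cr\|\partial_1\theta\|_\cM,
\]
so this solution is regular. By part (i), every global weak solution with the same data agrees with it on \([0,T]\). Since \(T\) is arbitrary, Theorem~\ref{thm:1} gives the remaining assertions.
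\end{proof}

We close this section by showing that the adjustment is really needed for large data.

\begin{proposition}\label{prop:active}
For every \(T>0\), there is a nonempty open set of data in \(H\times\cS\), for the \(L^2\times L^1\) topology, all of whose weak solutions satisfy \(m((0,T)\times\overline\Omega)>0\). It contains planar data with \(v_{0,2}=0\) and \(\inf\partial_z\theta_0>0\) for which \(v_0\) and \(\theta_0-\gamma z\) extend to smooth periodic functions, even and odd in \(z\), respectively.
\end{proposition}

\begin{proof}
Let \(k>0\) be the lowest frequency in \(x_1\). Take
\[
 v_0=(\cos\pi z,0),\qquad\theta_0=\frac\gamma2(1+\sin kx_1),
\]
and let \((v,\theta)\) be the regular solution. Choose a nonzero \(\varphi\ge0\) in \(C_c^\infty(\Omega)\) supported where \(\partial_zv_{0,1}\,\partial_1\theta_0>0\). By monotonicity, \(I(t)=\int_\Omega\theta\,\partial_z\varphi\) satisfies \(I(t)\le0=I(0)\).

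Suppose that \(m=0\) on \((0,T)\). The velocity \(u\) is bounded and weakly continuous in time, and \(w(0)=0\). Thus, as \(t\to0\),
\[
 \frac{\mathrm dI}{\mathrm dt}=\int_\Omega\theta\,u\cdot\nabla\partial_z\varphi
 \longrightarrow\int_\Omega\varphi\,\partial_zv_{0,1}\,\partial_1\theta_0>0,
\]
which is a contradiction. By \eqref{eq:mass} and \eqref{eq:stability}, the flux remains nonzero for all nearby data.

For the last assertion, extend \(\theta_0-\gamma z\) oddly with period \(2\). The corresponding total temperature is nondecreasing in \(z\in\mathbb R\). Mollify it, and take a convex combination with \(\gamma z\) in which \(\gamma z\) has a small positive weight.
\end{proof}

For \(f=0\) and these smooth data, Theorem~\ref{thm:2}(i) shows that the strictly stratified solution of \cite{LWD} has lifespan at most \(T\). The smallness assumption in \cite[Theorem~1.1]{LW} therefore cannot be removed within that solution class.

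\section{Terminal profile and sharp algebraic decay}\label{sec:6}
The dissipation controls the horizontal fluctuation of \(\theta\) only after two vertical integrations. For monotone profiles, the following lemma recovers the displacement of the isotherms from this weak norm. It is a version of Rio's inequality \cite{Rio}, and we include the proof.

\begin{lemma}\label{lem:rio}
Let \(\theta_1,\theta_2:(0,1)\to[0,\gamma]\) be nondecreasing, and set \(\Psi_i(\eta)=|\{\theta_i\le\eta\}|\). Then
\begin{gather}
 \int_0^1|\theta_1-\theta_2|\dd z=\int_0^\gamma|\Psi_1-\Psi_2|\dd\eta,\label{eq:W1}\\
 \int_0^\gamma|\Psi_1-\Psi_2|^3\dd\eta\le96\int_0^1|G(\theta_1-\theta_2)|\dd z.\label{eq:W3}
\end{gather}
\end{lemma}

\begin{proof}
Let \(J_\eta\) be the open interval with endpoints \(\Psi_1(\eta)\) and \(\Psi_2(\eta)\). Let \(O_+\) be the union of the \(J_\eta\) with \(\Psi_1(\eta)<\Psi_2(\eta)\), and let \(O_-\) be the union of the others. These open sets are disjoint, because both \(\Psi_i\) are nondecreasing.

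Since \(\theta_i(z)=\int_0^\gamma\mathbf 1_{\{z>\Psi_i(\eta)\}}\dd\eta\) almost everywhere, we have
\[
 \theta_1-\theta_2=(\mathbf 1_{O_+}-\mathbf 1_{O_-})\int_0^\gamma\mathbf 1_{J_\eta}\dd\eta.
\]
This proves \eqref{eq:W1}.

On each component \((a,b)\) of \(O_\pm\), put
\[
 \phi(z)=\pm\frac{(z-a)^2(b-z)^2}{(b-a)^2},
\]
and put \(\phi=0\) elsewhere. Then \(\phi\in W^{2,\infty}(0,1)\), \(|\phi''|\le2\), and \(\phi(0)=\phi(1)=0\). On \(J_\eta\), we have \(|\phi|\ge\frac14\operatorname{dist}(z,\partial J_\eta)^2\). Therefore
\[
 \frac1{48}\int_0^\gamma|J_\eta|^3\dd\eta
 \le\int_0^1\phi\,(\theta_1-\theta_2)\dd z
 =-\int_0^1\phi''\,G(\theta_1-\theta_2)\dd z,
\]
which gives \eqref{eq:W3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}\textup{(i)--(ii)}]
Multiply \eqref{eq:reg} by \(\beta'(\theta_\eps)\), where \(\beta\in C^2\) is arbitrary, and integrate in \(z\). By \eqref{eq:defect}, all terms containing \(m_\eps\) or \(r_\eps\) tend to zero in \(L^1_{t,x}\). Thus
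\[
 \partial_t\int_0^1\beta(\theta)\dd z+\divh\int_0^1v\,\beta(\theta)\dd z=0.
\]
Letting \(\beta\) converge boundedly and pointwise to \(\mathbf 1_{(-\infty,\eta]}\) proves \eqref{eq:isopycnal}. Integrating in \(x\) first, and using the continuity of \(\theta\) in time, also gives \(\langle\Psi(t,\cdot,\eta)\rangle_x=\Psi_*(\eta)\) for every \(t\). This proves (i).

Since \(\int_0^1z\theta\dd z=\frac12\int_0^\gamma(1-\Psi^2)\dd\eta\), this conservation law implies
\begin{equation}\label{eq:APE}
 \int_\Omega z(\theta_*-\theta)=\frac12\iint|\Psi-\Psi_*|^2\dd\eta\dd x.
\end{equation}
By \eqref{eq:W1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1E}
 \|\theta(t)-\theta_*\|_1^2\le2\gamma\,\mathcal E(t).
\end{equation}
It therefore suffices to prove \eqref{eq:decayE}.

Set \(\Theta=\theta-\langle\theta\rangle_x\). Apply \eqref{eq:W3} to the columns above \(x\) and \(x'\), and average over both points. Jensen's inequality gives
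\[
 \iint|\Psi-\Psi_*|^3\dd\eta\dd x\le192\,\|G\Theta\|_1.
\]
With \eqref{eq:APE} and H\"older's inequality, we obtain
\begin{equation}\label{eq:coercive}
 \mathcal E^{\frac32}\le C\bigl(\|v\|_2^3+\|G\Theta\|_1\bigr).
\end{equation}

Combining \eqref{eq:energy} and \eqref{eq:mass}, we have, for \(s=0\) and almost every \(s>0\), and for all \(t\ge s\),
\begin{equation}\label{eq:total}
 \mathcal E(t)+\int_s^t\|\nabla v\|_2^2+m\bigl((s,t)\times\overline\Omega\bigr)\le\mathcal E(s).
\end{equation}
Let \(E(t):=\sup_{s\ge t}\mathcal E(s)\). Then \(E\le\mathcal E(0)\le\frac12\|v_0\|_2^2+\frac\gamma2\), and for every \(t\ge0\),
\begin{equation}\label{eq:tail}
 \int_t^\infty\|\nabla v\|_2^2+m\bigl((t,\infty)\times\overline\Omega\bigr)\le E(t).
\end{equation}

We now remove the horizontal mean in \eqref{eq:flux}. Since \(\langle w\rangle_x=0\), the resulting unknown is \(w-G\Theta\). On functions of zero horizontal mean, \(e^{t\Delta_h}\) and \(\nabla_he^{t\Delta_h}\) have \(L^1\) operator norm at most
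\[
 K(t):=C(1+t^{-\frac12})e^{-ct}.
\]
Duhamel's formula and \eqref{eq:basic} give, for almost every \(t\),
\[
 \|G\Theta(t)\|_1\le C\|\nabla v(t)\|_2+C\int_{[0,t)}K(t-s)\dd\nu(s),
\]
where
\[
 \mathrm d\nu:=\delta_{s=0}+\bigl(\|\nabla v\|_2+\|\nabla v\|_2^2\bigr)\dd s+m(\mathrm ds\times\overline\Omega).
\]
Let \(t\ge1\). By \eqref{eq:tail},
\[
 \nu([0,t])\le Ct^{\frac12},\qquad
 \nu((t,4t])\le C+C\bigl(tE(t)\bigr)^{\frac12}.
\]
When the estimate for \(G\Theta\) is integrated over \((2t,4t)\), the first of these contributions carries a factor \(e^{-ct}\). Also \(\int_0^\infty\|v\|_2^3\le C\). Hence \eqref{eq:coercive} yields
\[
 \int_{2t}^{4t}\mathcal E(s)^{\frac32}\dd s\le C+C\bigl(tE(t)\bigr)^{\frac12}.
\]
By \eqref{eq:total}, the left-hand side is at least \(2tE(4t)^{3/2}\). Thus \(a(t):=t^{1/2}E(t)\) satisfies
\[
 a(4t)^3\le C\bigl(1+a(t)\bigr),\qquad t\ge1.
\]
Since \(a\) is bounded on \([1,4]\), induction shows that it is bounded on \([1,\infty)\). Together with \eqref{eq:tail}, this proves \eqref{eq:decayE}, and \eqref{eq:decay} follows from \eqref{eq:L1E}.
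\end{proof}

As in \cite{LW}, the slowest relaxation comes from a fixed horizontal frequency and a large vertical one. The plane waves used there do not satisfy the wall conditions. We use a stack of thin cells instead.

\begin{proposition}\label{prop:lower}
Let \(k>0\) be the lowest frequency in \(x_1\). For an integer \(n\ge1\), take
\[
 v_0=0,\qquad
 \theta_0=\gamma z+\frac{\gamma}{2\pi n}\sin(\pi nz)\cos(kx_1).
\]
There is \(c>0\), independent of \(n\), such that the solution satisfies
\begin{equation}\label{eq:lower}
 \|\theta(t)-\theta_*\|_1\ge\frac{\gamma}{4\pi^2n}\qquad\text{for }0\le t\le cn^4.
\end{equation}
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{thm:2} applies to a channel of any depth. Solve the problem in the cell \(0<z<1/n\), where \(0\le\theta\le\gamma/n\). Extend the solution to the next cell by the symmetry
\[
 (v,w,\theta,m)(z)=\Bigl(v,\,-w,\,\frac{2\gamma}n-\theta,\,m\Bigr)\Bigl(\frac2n-z\Bigr),
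\]
and continue by reflection up to \(z=1\). Folding the test functions onto the first cell shows that the result is a weak solution in \(\Omega\) with the stated data. By uniqueness, it is the solution.

In each cell, \(v_1\) has zero vertical mean and \(\theta\) ranges over an interval of length \(\gamma/n\). No heat crosses the cell boundaries. Set
\[
 A(t):=\int_\Omega\theta\,\sigma(z)\cos(kx_1),\qquad\sigma(z):=\operatorname{sgn}\sin(\pi nz).
\]
Then \(A(0)=\gamma/(2\pi^2n)\) and \(|A(t)|\le\|\theta(t)-\theta_*\|_1\). Using Poincar\'e's inequality in each cell, we obtain
\[
 \Bigl|\frac{\mathrm dA}{\mathrm dt}\Bigr|
 =k\Bigl|\int_\Omega v_1\theta\,\sigma\sin(kx_1)\Bigr|
 \le\frac{k\gamma}n\|v_1\|_1\le\frac{k\gamma}{n^2}\|\nabla v\|_2.
\]
Every isotherm lies in a single cell, so \(|\Psi-\Psi_*|\le1/n\). By \eqref{eq:APE} and \eqref{eq:total}, \(\int_0^\infty\|\nabla v\|_2^2\le\gamma/(2n^2)\). Hence
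\[
 |A(t)-A(0)|\le Cn^{-3}t^{\frac12},
\]
which proves \eqref{eq:lower} for small \(c\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}\textup{(iii)}]
The data in Proposition~\ref{prop:lower} are smooth, planar, uniformly Lipschitz, and at rest, with \(\partial_z\theta_0\ge\gamma/2\). At the times \(t_n=cn^4\), \eqref{eq:lower} and \eqref{eq:L1E} give
\[
 \|\theta(t_n)-\theta_*\|_1\ge c't_n^{-\frac14},\qquad
 \mathcal E(t_n)\ge c't_n^{-\frac12},
\]
with \(c'>0\) independent of \(n\). Since \(t_n\to\infty\), neither exponent can be increased.
\end{proof}

\end{document}
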